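# Commutators of Schrödinger type operators by slicing the symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Tang's weighted estimates for commutators of Schrödinger type operators, with symbols in $BMO(\rho)$ and weights in $A_p^\rho$, including both endpoint estimates. Slicing the symbol into level sets shows that the $A_p^\rho$-weighted bounds of an arbitrary linear operator pass to its commutators. The bounds for the operators themselves reduce to classical ones, because every $A_p^\rho$ weight is a Muckenhoupt weight times a slowly varying factor. No commutator theorem is quoted, not even a classical one.

## 1. Introduction

### Setting

Write $\langle f\rangle_E$ for the average of $f$ over $E$, and $b_Q=\langle b\rangle_Q$. Let $L=-\Delta+V$ on $\mathbb R^n$, $n\ge3$, where $0\le V\not\equiv0$ belongs to the reverse Hölder class $B_\kappa$ for some $n/2\le\kappa\le\infty$. Put
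$$\rho(x)=\sup\Big\{R>0:\ R^{2-n}\int_{B(x,R)}V\le1\Big\},\qquad D(x,y)=1+\frac{|x-y|}{\rho(x)}.$$
Call a positive function $u$ *tempered* if $u(x)/u(y)+u(y)/u(x)\le C\,D(x,y)^C$ for all $x,y$. Shen [S, Lemma 1.4] proved that $\rho$ is tempered.

For an axis-parallel cube $Q$ of side $\ell(Q)$, let $\psi(Q)=1+\ell(Q)/\inf_Q\rho$. Then $\psi$ increases with $Q$, and
$$1+\ell(Q)/\rho(x)\le\psi(Q)\le C\big(1+\ell(Q)/\rho(x)\big)^C\qquad(x\in Q).\tag{1}$$

For $1\le r<\infty$, a weight $w$ belongs to $A_r^\rho$ if there are $A$ and $\eta$, called the *constants of $w$*, such that for all cubes
$$\langle w\rangle_Q\,\sigma_Q(w)\le A\,\psi(Q)^\eta,\qquad\text{where }\ \sigma_Q(w)=\langle w^{-1/(r-1)}\rangle_Q^{\,r-1}.$$
For $r=1$ we set $\sigma_Q(w)=\operatorname{ess\,sup}_Q w^{-1}$. The classes increase with $r$, and $\eta=0$ gives the Muckenhoupt class $A_r$.

A function $b$ belongs to $BMO(\rho)$ if, for some $\theta\ge0$,
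$$\|b\|:=\sup_Q\ \psi(Q)^{-\theta}\langle|b-b_Q|\rangle_Q<\infty .$$
By (1), these are the classes introduced in [BHS1, BHS2] and used in [T], with arbitrary and unrelated exponents $\eta,\theta$. Also $\|b\|\le C\|b\|_{BMO_\theta(\rho)}$ in the notation of [T].

A *Calderón–Zygmund operator* is an $L^2$-bounded operator $T$ with $Tf(x)=\int K(x,y)f(y)\,dy$ for a.e. $x\notin\operatorname{supp}f$, where $|K(x,y)|\le C|x-y|^{-n}$ and, for some $\delta>0$,
$$|K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|\le C|h|^\delta|x-y|^{-n-\delta}\qquad(2|h|<|x-y|).$$
We call it a *$\rho$-Calderón–Zygmund operator* if also
$$|K(x,y)|\le C_N|x-y|^{-n}D(x,y)^{-N}\quad\text{for every }N.\tag{2}$$
These kernel bounds are the starting point of [T], see (3.1)–(3.2) there. The examples listed there are:

- $\nabla L^{-1/2}$, $L^{-1/2}\nabla$ and $\nabla L^{-1}\nabla$ for $V\in B_n$;
- $L^{i\gamma}$ for $V\in B_{n/2}$;
- $\nabla^2L^{-1}$ for polynomial $V$.

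Vector-valued operators are treated componentwise.

We define $[b,T]f=bTf-T(bf)$ on the space $\mathcal F$ of compactly supported functions that lie in $L^s$ for all $s<\infty$. This space contains $L_c^\infty$. By the John–Nirenberg inequality it is stable under multiplication by $b$. Finally, let $\Phi(t)=t\log(e+t)$.

**Theorem 1** (Tang [T, Theorems 4.1–4.5 and Corollary 4.1]). *Let $b\in BMO(\rho)$, $f\in\mathcal F$ and $\lambda>0$. The constants below are independent of $f$ and $\lambda$, and depend on $b$ only through $\theta$.*

**(a)** *If $T$ is a $\rho$-Calderón–Zygmund operator, $1<p<\infty$ and $w\in A_p^\rho$, then*
$$\|[b,T]f\|_{L^p(w)}\le C\|b\|\,\|f\|_{L^p(w)}.$$

**(b)** *If $0<\beta<n$, $1<p<n/\beta$, $1/q=1/p-\beta/n$ and $w\in A^\rho_{1+q/p'}$, then*
$$\|w^{1/q}[b,L^{-\beta/2}]f\|_q\le C\|b\|\,\|w^{1/q}f\|_p.$$

**(c)** *Let $T_1=L^{-1}V$, $T_2=L^{-1/2}V^{1/2}$ and $T_3=L^{-1/2}\nabla$. Let $\kappa_1=\kappa$, $\kappa_2=2\kappa$ and $1/\kappa_3=1/\kappa-1/n$, assuming $\kappa<n$ in the case of $T_3$. If $1<p<\infty$, $p\ge\kappa_i'$ and $w\in A^\rho_{p/\kappa_i'}$, then $[b,T_i]$ is bounded on $L^p(w)$ and $[b,T_i^*]$ is bounded on $L^{p'}(w^{1-p'})$, with norms at most $C\|b\|$.*

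**(d)** *If $T$ is a $\rho$-Calderón–Zygmund operator and $w\in A_1^\rho$, then*
$$w\{|[b,T]f|>\lambda\}\le C\int\Phi\big(\|b\||f|/\lambda\big)\,w.$$

**(e)** *Let $0<\beta<n$, $\alpha=\beta/n$, $\Lambda(t)=[t\log(e+t^\alpha)]^{1/(1-\alpha)}$ and $\Theta(t)=t^{1-\alpha}\log(e+t^{-\alpha})$. If $w\in A_1^\rho$, then*
$$w\{|[b,L^{-\beta/2}]f|>\lambda\}\le C\,\Lambda\Big(\int\Phi\big(\|b\||f|/\lambda\big)\,\Theta(w)\Big).$$

The hypothesis in (b) is Tang's condition $w^{1/q}\in A^\rho_{(p,q)}$. In (c), the condition $p>1$ is automatic when $\kappa<\infty$.

### Earlier proofs

Tang develops an adapted sharp maximal function, a good-$\lambda$ inequality, and weighted bounds for new fractional and Orlicz maximal operators. He then estimates the sharp function of each commutator. Bui [B] treats Riesz transforms and fractional integrals through a localized Fefferman–Stein inequality.

The most direct earlier proof I know is that of Bongioanni, Harboure and Salinas [BHS3], for Riesz transforms. They cover space by critical balls, extend both $w$ and $b$ from each ball, and apply the classical weighted commutator theorem. They then estimate four error terms containing $b$, using coverings at all smaller scales. Their endpoint result uses a modified Calderón–Zygmund decomposition.

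Later work treats general kernel classes [BHQ], sparse domination for commutators of pseudo-multipliers [BBSV], and Hardy space endpoints [BDK].

For classical weights and symbols there is a much quicker route to the strong bounds: conjugate $T$ by $e^{zb}$ [CRW, ABKP, BMMST]. This route is not available here. If $\rho\equiv1$, then $b(x)=x_1$ lies in $BMO(\rho)$, but $e^{\varepsilon b}$ lies in no $A_r^\rho$ for real $\varepsilon\neq0$.

### What is new

Theorem 1 is Tang's, and the contribution here is its proof. The main observation is that the polynomial weights $(1+|b-k|)^a$, $k\in\mathbb Z$, can replace the exponential ones. This gives the following result, which to my knowledge is new. It assumes nothing about a kernel.

**Theorem 2.** *Let $1\le p\le q<\infty$ and $1<r<\infty$. Let $T$ be a linear map from $\mathcal F$ to measurable functions such that*
$$\|w^{1/q}Tf\|_q\le C\|w^{1/q}f\|_p\qquad\text{for all }w\in A_r^\rho,\ f\in\mathcal F,\tag{3}$$
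*where $C$ depends on $w$ only through its constants. Then for every $b\in BMO(\rho)$ the commutator $[b,T]$ has the same property, with constant $C'\|b\|$.*

Thus (a), (b) and (c) are instances of one short argument. Since the conclusion has the same form as the hypothesis, they also hold for all iterated commutators $[b_1,[b_2,\dots,[b_m,T]\dots]]$.

The second ingredient is the factorization in Lemma 3, which I have not seen elsewhere. It replaces the covering and extension arguments and the adapted maximal operators. The endpoint (d) is proved by the scheme of [PP, BHS3], simplified by selecting only cubes below the critical scale. The endpoint (e) is proved by integrating one pointwise inequality over the level set.

### What is quoted

We use the following classical facts [D, Chapters 6–7], [MW]. Their constants depend on $v$ only through an upper bound for its Muckenhoupt constant.

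- **John–Nirenberg.** If $\langle|b-b_P|\rangle_P\le1$ for all cubes $P\subset Q$, then $\langle e^{c_n|b-b_Q|}\rangle_Q\le C_n$.
- **Reverse Hölder.** If $v\in A_r$, then $\langle v^{1+\varepsilon}\rangle_Q^{1/(1+\varepsilon)}\le C\langle v\rangle_Q$ for some $\varepsilon>0$.
- **Muckenhoupt and Coifman–Fefferman.** If $1<p<\infty$ and $v\in A_p$, then the Hardy–Littlewood maximal operator $M$, all Calderón–Zygmund operators, and their maximal truncations are bounded on $L^p(v)$.
- **Muckenhoupt–Wheeden.** For $p,q,\beta$ as in (b) and $v\in A_{1+q/p'}$, the Riesz potential $I_\beta f=|\cdot|^{\beta-n}*f$ satisfies $\|v^{1/q}I_\beta f\|_q\le C\|v^{1/q}f\|_p$.

About $L$ we use only standard unweighted estimates for the potential and the kernels, stated in Section 4.

We write $X\lesssim Y$ for $X\le CY$. In statements about a cube $Q$, we write
$$X\preceq Y\quad\text{for}\quad X\le C\,\psi(Q)^C\,Y,$$
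with $C$ independent of $Q$. All constants depend on a weight only through its constants.

## 2. Two lemmas on weights

Call a cube $Q$ *small* if $\psi(Q)\le2$, that is, if $\ell(Q)\le\inf_Q\rho$. Since $1/\rho$ is locally bounded, all sufficiently short cubes in a bounded region are small. Note also that a tempered function $u$ satisfies $\sup_Qu\preceq\inf_Qu$.

**Lemma 3.** *Let $1\le r<\infty$. Every $w\in A_r^\rho$ factors as $w=uv$, with $u$ tempered and $v\in A_r$.*

*Proof.* For cubes $P\subset Q$ we have $\langle w\rangle_P^{-1}\le\sigma_P(w)\le(|Q|/|P|)^{r-1}\sigma_Q(w)$. Hence
$$\frac{|P|}{|Q|}\langle w\rangle_P\le\langle w\rangle_Q\preceq\Big(\frac{|Q|}{|P|}\Big)^{r-1}\langle w\rangle_P.\tag{4}$$
Let $Q_x$ be the cube with centre $x$ and side $\rho(x)$. Set $u(x)=\langle w\rangle_{Q_x}$ and $v=w/u$.

Given $x$ and $y$, the cube $Q$ with centre $x$ and side $2|x-y|+\rho(x)+\rho(y)$ contains $Q_x$ and $Q_y$. The numbers $\psi(Q)$, $|Q|/|Q_x|$ and $|Q|/|Q_y|$ are at most $CD(x,y)^C$. By (4), both $u(x)$ and $u(y)$ agree with $\langle w\rangle_Q$ up to such a factor. So $u$ is tempered.

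In particular, $u$ is comparable to a constant on each small cube $P$, and therefore $\langle v\rangle_P\,\sigma_P(v)\lesssim1$.

If $Q$ is not small, bisect it repeatedly, stopping at small cubes. This gives a finite partition of $Q$. Let $P$ be one of the pieces and $x$ its centre. The parent of $P$ contains a point $z$ with $\rho(z)<2\ell(P)$, and $D(x,z)\lesssim1$. Thus $\ell(P)\le\rho(x)\lesssim\ell(P)$.

Applying (4) to $P\subset Q_x$ gives $\langle w\rangle_P\approx u(x)$. Hence $\langle v\rangle_P\approx1$, and so $\sigma_P(v)\lesssim1$. Averaging over the pieces yields $\langle v\rangle_Q\lesssim1$ and $\sigma_Q(v)\lesssim1$. ∎

**Lemma 4.** *Let $w\in A_r^\rho$, $1\le r<\infty$, and $\|b\|\le1$. For some $c>0$ and for each fixed $a\ge0$,*
$$\big\langle e^{c|b-b_Q|/\psi(Q)^\theta}\,w\big\rangle_Q\preceq\langle w\rangle_Q,\qquad\big\langle(1+|b-b_Q|)^a\,w\big\rangle_Q\preceq\langle w\rangle_Q.$$

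*Proof.* Write $w=uv$ as in Lemma 3. The mean oscillation of $b$ on any subcube of $Q$ is at most $\psi(Q)^\theta$. Hölder's inequality, John–Nirenberg and the reverse Hölder inequality therefore give the first estimate with $v$ in place of $w$. Now use $\sup_Qu\preceq\inf_Qu$. The second estimate follows from the first, since $(1+t)^a\preceq e^{ct/\psi(Q)^\theta}$ for $t\ge0$. ∎

## 3. Proof of Theorem 2

We may assume that $b$ is real and $\|b\|\le1$. Fix $w\in A_r^\rho$ and put
$$w_k=(1+|b-k|)^{3q}\,w,\qquad k\in\mathbb Z.$$

**Step 1: the weights $w_k$ belong to $A_r^\rho$ uniformly in $k$.** Given $Q$, let $m=1+|b_Q-k|$ and $h=1+|b-b_Q|$. The triangle inequality gives
$$m/h\le1+|b-k|\le mh.$$
Apply Lemma 4 to $w$ and to $w^{-1/(r-1)}\in A_{r'}^\rho$. We get
$$\langle w_k\rangle_Q\preceq m^{3q}\langle w\rangle_Q,\qquad\sigma_Q(w_k)\preceq m^{-3q}\sigma_Q(w).$$
The powers of $m$ cancel in the product, which proves the claim.

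**Step 2: slicing.** Let $E_k=\{k\le b<k+1\}$. On $E_j$ we have $1+|b-k|\approx1+|j-k|$. So if $g\in\mathcal F$ vanishes off $E_k$, inequality (3) for the weight $w_k$ gives
$$\|w^{1/q}1_{E_j}Tg\|_q\lesssim(1+|j-k|)^{-3}\|w^{1/q}g\|_p.$$
Put $f_k=f1_{E_k}$. Since $[b,T]f_k=(b-k)Tf_k-T((b-k)f_k)$, we obtain
$$\|w^{1/q}1_{E_j}[b,T]f\|_q\lesssim\sum_k(1+|j-k|)^{-2}\|w^{1/q}f_k\|_p.\tag{5}$$

To justify the summation in $k$, note that $w\in L^{1+\varepsilon}_{\rm loc}$ by Lemma 3. Thus $\sum f_k=f$ and $\sum bf_k=bf$ converge in the norm $\|w^{1/q}\cdot\|_p$. By (3), $T$ may be applied termwise, and $b$ is bounded on $E_j$.

Take the $\ell^q$ norm in $j$ in (5). Since $\ell^1*\ell^p\subset\ell^p\subset\ell^q$,
$$\|w^{1/q}[b,T]f\|_q\lesssim\Big(\sum_k\|w^{1/q}f_k\|_p^p\Big)^{1/p}=\|w^{1/q}f\|_p.\qquad∎$$

## 4. Proof of (a), (b) and (c)

By Theorem 2 it suffices to prove the corresponding bounds for the operators themselves, so the symbol plays no further role. The assertion about $T_i^*$ then follows from the identity $\int g\,[b,T_i^*]f=-\int f\,[b,T_i]g$ for $f,g\in\mathcal F$.

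Throughout this section, $w=uv$ as in Lemma 3.

### Fractional integrals

The heat kernel satisfies [DZ]
$$0\le e^{-tL}(x,y)\le C_N\,t^{-n/2}e^{-c|x-y|^2/t}\big(1+\sqrt t/\rho(x)\big)^{-N}.$$
Use $D(x,y)\le(1+|x-y|/\sqrt t)(1+\sqrt t/\rho(x))$ and integrate against $t^{\beta/2-1}dt$. This shows that the kernel $k_\beta$ of $L^{-\beta/2}$, $0<\beta<n$, satisfies
$$0\le k_\beta(x,y)\le C_N|x-y|^{\beta-n}D(x,y)^{-N}\quad\text{for every }N.\tag{6}$$
Since $u$ is tempered, (6) gives
$$u^{1/q}|L^{-\beta/2}f|\lesssim I_\beta(u^{1/q}|f|).$$
The Muckenhoupt–Wheeden theorem for $v$ now gives (3), and hence (b).

### The other operators

We split them into local and remaining parts, following [S, BHS2]. For a Calderón–Zygmund operator $S$ with kernel $K_S$, put
$$S^{\rm loc}f(x)=Sf(x)-\int_{|x-y|>\rho(x)}K_S(x,y)f(y)\,dy.$$

**Lemma 5.** *Let $1\le s<p<\infty$ and $Tf(x)=S^{\rm loc}f(x)+\int H(x,y)f(y)\,dy$. Suppose that for some $\delta>0$ and all $N$, $x$ and $R>0$, with $t=R/\rho(x)$,*
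$$R^{n/s}\,\|H(x,\cdot)\|_{L^{s'}(\{y:\ R/2<|x-y|\le R\})}\le C_N\,t^\delta(1+t)^{-N}.\tag{7}$$
*Then $T$ is bounded on $L^p(w)$ for every $w\in A^\rho_{p/s}$.*

*Proof.* Here $v\in A_{p/s}\subset A_p$. On the annulus in (7) we have $u(x)\lesssim(1+t)^Cu(y)$. Apply Hölder's inequality on each annulus and sum over $R=2^k\rho(x)$, $k\in\mathbb Z$. This gives
$$u(x)^{1/p}\int|H(x,y)f(y)|\,dy\lesssim M\big(|u^{1/p}f|^s\big)(x)^{1/s}.$$
Taking $L^p(v)$ norms bounds the integral term.

The operator $S^{\rm loc}$ is bounded on $L^p(v)$, because $S$ and its maximal truncation are. Let $U_k=\{2^k\le u<2^{k+1}\}$. Since $u$ is tempered, there is a fixed $m$ such that $U_k'=\bigcup_{|j-k|\le m}U_j$ contains $B(x,\rho(x))$ for all $x\in U_k$. Hence $S^{\rm loc}f=S^{\rm loc}(f1_{U_k'})$ a.e. on $U_k$, and
$$\int|S^{\rm loc}f|^pw\le\sum_k2^{k+1}\int|S^{\rm loc}(f1_{U_k'})|^pv\lesssim\sum_k2^k\int_{U_k'}|f|^pv\lesssim\int|f|^pw.\qquad∎$$

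**Proof of (a).** Take $S=T$, $H=K1_{\{|x-y|>\rho(x)\}}$ and $s=1$. Then (7) follows from (2). ∎

**Proof of (c).** By Gehring's lemma, $V\in B_\mu$ for some $\mu>\kappa$. We take $\mu<n$ in the case of $T_3$, and $\mu=\infty$ if $\kappa=\infty$. By [S, Lemmas 1.2 and 1.8], for some $\delta>0$ and with $t=R/\rho(x)$,
$$W(x,R):=R^{2-n/\mu}\|V\|_{L^\mu(B(x,2R))}\lesssim R^{2-n}\int_{B(x,2R)}V\lesssim t^\delta(1+t)^C.\tag{8}$$
Define $s$ by $s'=\mu$, $s'=2\mu$ and $1/s'=1/\mu-1/n$ for $i=1,2,3$ respectively. Then $s<p$ and $w\in A^\rho_{p/s}$, even when $p=\kappa_i'$. It remains to check (7).

For $T_1$ and $T_2$, take $S=0$ and $H(x,y)=k_\beta(x,y)V(y)^{\beta/2}$, with $\beta=2$ and $\beta=1$ respectively. By (6), the left side of (7) is at most $C_N(1+t)^{-N}W(x,R)^{\beta/2}$.

For $T_3$, take $S=(-\Delta)^{-1/2}\nabla$. Both $T_3$ and $S$ are principal value integrals, so $H$ is the kernel of $T_3$ minus $K_S1_{\{|x-y|\le\rho(x)\}}$. Shen's size and comparison estimates ([S, §5], collected in [BHS3, §5]) state that
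$$|H(x,y)|\le\frac{C_N\,D(x,y)^{-N}}{|x-y|^n}\bigg(|x-y|\int_{B(y,|x-y|/4)}\frac{V(z)\,dz}{|z-y|^{n-1}}+\Big(\frac{|x-y|}{\rho(x)}\Big)^{2-n/\mu}\bigg).$$
On the annulus in (7), the inner integral is at most $I_1(V1_{B(x,2R)})(y)$. Since $I_1$ maps $L^\mu$ to $L^{s'}$, the left side of (7) is at most $C_N(1+t)^{-N}\big(W(x,R)+t^{2-n/\mu}\big)$.

In all three cases, (8) gives (7), with a possibly smaller $\delta$. ∎

## 5. Proof of (d)

In this section and the next we assume $\|b\|\le1$ and prove the estimate at one fixed level $\lambda$. This suffices, by homogeneity and because $\Phi$ and $\Lambda$ are doubling.

**Decomposition.** Select the maximal cubes among the *small* dyadic cubes $Q$ with $\langle|f|\rangle_Q>1$. They are disjoint and lie in a bounded set, and $|f|\le1$ a.e. off their union. Let $Q^*=5\sqrt n\,Q$. Since $\psi(Q^*)\lesssim1$,
$$w(Q^*)\lesssim|Q|\operatorname*{ess\,inf}_Qw\le\int_Q|f|w.\tag{9}$$

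Put $c_Q=\langle f\rangle_Q$ if the dyadic parent of $Q$ is small, and $c_Q=0$ otherwise. By maximality, $|c_Q|\le2^n$. Let
$$h_Q=(f-c_Q)1_Q,\qquad g=f-\sum_Qh_Q,\qquad G=\sum_Q(b-b_Q)h_Q.$$
These series have disjointly supported terms, and their sums lie in $\mathcal F$ (for $G$, use John–Nirenberg on the small cubes $Q$). So the $L^2$ continuity of $T$ gives, almost everywhere,
$$|Tf|\le|Tg|+\sum_Q|Th_Q|,\qquad|[b,T]f|\le|[b,T]g|+\sum_Q|b-b_Q||Th_Q|+|TG|.\tag{10}$$
Since $w\in A_2^\rho$, Section 4 and (9) give
$$\int\big(|Tg|^2+|[b,T]g|^2\big)w\lesssim\int|g|^2w\lesssim\int|f|w.\tag{11}$$

**Tails.** Let $Q_k=2^kQ^*$. We claim that for some $\varepsilon>0$, all $N$ and all $k\ge1$,
$$|Th_Q|\le C_N\,2^{-k\varepsilon}\,\psi(Q_k)^{-N}\,|Q_k|^{-1}\int_Q|f|\qquad\text{a.e. on }Q_k\setminus Q_{k-1}.$$
Without the factor $2^{-k\varepsilon}$, this follows from (1) and (2). There are two cases.

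- If the parent of $Q$ is not small, then $\psi(Q_k)\ge2^k$, and increasing $N$ supplies the factor.
- If the parent is small, then $\int h_Q=0$. The smoothness of $K$ gives the bound $C2^{-k\delta}|Q_k|^{-1}\int_Q|f|$, and we take the geometric mean of the two bounds.

Telescoping gives $|b_{Q_k}-b_Q|\lesssim k\,\psi(Q_k)^\theta$. So by Lemma 4,
$$\big\langle(1+|b-b_Q|)w\big\rangle_{Q_k}\lesssim k\,\psi(Q_k)^C\operatorname*{ess\,inf}_Qw.$$
Choosing $N\ge C$ and summing over $k$, we get
$$\int_{\mathbb R^n\setminus Q^*}(1+|b-b_Q|)\,|Th_Q|\,w\lesssim\int_Q|f|w.\tag{12}$$

**Conclusion.** Chebyshev's inequality and (9)–(12) give $w\{|Tf|>2\}\lesssim\int|f|w$. This holds for every $f\in\mathcal F$, and in particular for $G$. The second inequality in (10) then gives in the same way
$$w\{|[b,T]f|>4\}\lesssim\int|f|w+\int|G|w.$$
Finally, we use Young's inequality
$$\xi t\le e^\xi+\Phi(t)\qquad(\xi,t\ge0)\tag{13}$$
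on each $Q$, with $\xi=c2^{-\theta}|b-b_Q|$ and $t=|h_Q|\le|f|+2^n$. By Lemma 4 and (9),
$$\int|G|w\lesssim\sum_Q\Big(w(Q)+\int_Q\Phi(|f|)w\Big)\lesssim\int\Phi(|f|)w.\qquad∎$$

## 6. Proof of (e)

For classical weights and $V=0$, this estimate is due to Cruz-Uribe and Fiorenza [CF]. We do not use their result. We discretize the kernel as in [SW] and balance small and large scales as in [H].

**A pointwise bound.** Let $Q$ range over the triples of dyadic cubes. Each point lies in a bounded number of these cubes of each size. Any two points $x\ne y$ lie in a common one with $\ell(Q)\approx|x-y|$. So (1) and (6) give, for every $N$,
$$|[b,L^{-\beta/2}]f(x)|\le C_N\sum_{Q\ni x}|Q|^\alpha\psi(Q)^{-N}\Big(|b(x)-b_Q|\,\langle|f|\rangle_Q+\langle|b-b_Q||f|\rangle_Q\Big).$$
Put $F=\Phi(|f|)$. Apply (13) with $\xi=c|b-b_Q|/\psi(Q)^\theta$ and $t=(1+|Q|)|f|$, and use Lemma 4 with the weight $1$. This gives
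$$\langle|b-b_Q||f|\rangle_Q\preceq\frac1{1+|Q|}+\log(e+|Q|)\,\langle F\rangle_Q.$$
Since $0<\alpha<1$, we have $\sum_{Q\ni x}|Q|^\alpha/(1+|Q|)\lesssim1$. Hence, for every $N$,
$$|[b,L^{-\beta/2}]f(x)|\le C_N+C_N\sum_{Q\ni x}\frac{|Q|^\alpha\log(e+|Q|)}{\psi(Q)^N}\,\big(1+|b(x)-b_Q|\big)\,\langle F\rangle_Q.\tag{14}$$

**Integration over the level set.** Fix $\gamma\in(\alpha,1)$. For a set $E$ with $0<m=w(E)<\infty$, put $\tau(y)=m/w(y)$. The $A_1^\rho$ condition says that $w(Q)\preceq|Q|w(y)$ for a.e. $y\in Q$. For such $y$, Hölder's inequality and Lemma 4 give
$$\int_{E\cap Q}(1+|b-b_Q|)\,w\preceq w(E\cap Q)^\gamma\,w(Q)^{1-\gamma}\preceq|Q|\,w(y)\min\Big(1,\frac{\tau(y)}{|Q|}\Big)^\gamma.$$
Let $N$ be the total power of $\psi(Q)$ lost in this line. It does not depend on $E$.

Now let $E$ be any bounded subset of $\{|[b,L^{-\beta/2}]f|>2C_N\}$ of positive measure. The sum in (14) exceeds $1$ on $E$. Integrate it over $E$ against $w$ and use Tonelli's theorem:
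$$m\lesssim\int F(y)w(y)\sum_{Q\ni y}|Q|^\alpha\log(e+|Q|)\min\Big(1,\frac{\tau(y)}{|Q|}\Big)^\gamma dy\lesssim\int F\,w\,\tau^\alpha\log(e+\tau).$$
The last step holds because $0<\alpha<\gamma$, so the terms decay geometrically on both sides of $|Q|=\tau(y)$.

We have $w\,\tau^\alpha\log(e+\tau)\lesssim m^\alpha\log(e+m)\,\Theta(w)$. With $J=\int F\,\Theta(w)$, it follows that
$$m^{1-\alpha}\lesssim J\log(e+m).$$
If $m>1$, this implies $m^{(1-\alpha)/2}\lesssim J$. So in all cases $\log(e+m)\lesssim\log(e+J^\alpha)$, and therefore $m\lesssim\Lambda(J)$. Letting $E$ increase to the whole level set proves (e), and completes the proof of Theorem 1. ∎
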